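\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\Sc}{\mathrm{S}}

\begin{document}

\title{Coarse and Lipschitz universality via countable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the metric universality theorems of Baudier, Lancien,
Motakis and Schlumprecht. They say that a separable metric space containing all
the Schreier metric spaces contains every separable metric space, in the coarse
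category and, for complete spaces, in the Lipschitz category. The earlier proofs,
including that of Baudier and Rosendal, depend on boundedness theorems over Polish
spaces. Ours use no descriptive set theory and no axiom beyond ZFC. Both theorems
are read off from a single countable tree, each step of which records one point
and one integer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a metric space \emph{Lipschitz universal} (resp.\ \emph{coarsely universal})
for a class of metric spaces if it contains a bi-Lipschitz (resp.\ coarse) copy of
each member of the class. By a theorem of Aharoni \cite{Ah}, $\co$ is universal in
both senses for the separable metric spaces. It is natural to look for much smaller
classes on which this universality can be tested. The model comes from the linear
theory. Szlenk \cite{Sz} showed that no separable reflexive Banach space contains
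all the others, and Bourgain \cite{Bo} showed that a separable Banach space which
does contain them all must contain every separable Banach space.

Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS} found metric versions of
Bourgain's theorem. Their test spaces are the sets $\Sc_\alpha(\Q)$ and
$\Sc_\alpha(\Z)$ of vectors in $\co$ with rational, resp.\ integer, coordinates
that are supported on a Schreier set of order $\alpha$. The purpose of this note is
to give elementary proofs of their results. The first one is
\cite[Theorem A]{BLMS}.

\begin{thmAlfa}\label{T:A}
Let $M$ be a complete separable metric space. If $\Sc_\alpha(\Q)$ admits a
bi-Lipschitz embedding into $M$ for every $\alpha<\omega_1$, then so does every
separable metric space.
\end{thmAlfa}

The coarse counterpart was obtained in \cite[Theorem B]{BLMS} under Martin's Axiom
and the negation of the Continuum Hypothesis. Baudier and Rosendal \cite{BR} later
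removed these axioms. We prove it in ZFC, in a form which also contains the result
on bounded spaces in \cite[Theorem C]{BLMS}.

\begin{thmAlfa}\label{T:B}
Let $M$ be a separable metric space. If $\Sc_\alpha(\Z)$ coarsely embeds into $M$
for every $\alpha<\omega_1$, then the class of all separable metric spaces embeds
equi-coarsely into $M$.
\end{thmAlfa}

The last statement is \cite[Theorem D]{BLMS}. It was derived there from a theorem
of Dodos \cite{Do} on strongly bounded classes, but it is a direct consequence of
Theorem \ref{T:B} once the latter is known in ZFC.

\begin{thmAlfa}\label{T:C}
Let $M$ be a separable metric space. If every separable reflexive asymptotic-$\co$
Banach space coarsely embeds into $M$, then so does every separable metric space.
\end{thmAlfa}

In \cite{BLMS}, Theorems \ref{T:A} and \ref{T:B} are proved by introducing
tree-like objects called vines and establishing a boundedness theorem for closed
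vines over a Polish space. The extra axioms serve to extract an uncountable
equi-coarse family of embeddings. The simplest earlier proof known to us is that of
\cite{BR}, whose method covers both categories. It considers quadruples made of two
moduli, a finite set of coordinates and a map defined on an infinite grid. The
relevant quadruples form a Borel subset of a Polish space, and the rank of a
relation between them is controlled by the boundedness theorem for analytic
well-founded relations \cite[Theorem 31.1]{Ke}.

In both proofs a single node carries infinitely much information, and this is why
descriptive set theory is needed. Our observation is that it is enough to attach to
each Schreier set \emph{one point} of a countable dense subset of $M$ and \emph{one
integer}. The resulting tree is countable. No topology on maps or moduli has to be
introduced and nothing has to be shown closed or Borel. The boundedness theorem is
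replaced by the fact that a countable supremum of countable ordinals is countable.
Apart from Aharoni's theorem, which is used as in the earlier proofs to pass from
$\co$ to all separable spaces, Theorems \ref{T:A} and \ref{T:B} are proved from the
definitions.

Several ideas are borrowed. Comparing the height of a tree of partial embeddings
with the complexity of test spaces is Bourgain's strategy, adapted to Schreier
metric spaces in \cite{BLMS}. Making the moduli part of the ranked object is the
key idea of \cite{BR}, where partial embeddings along a fixed enumeration also
appear. Trees of finite approximations are a classical device, used in particular
to prove the boundedness theorem, and Lemma \ref{L:label} below is a form of the
easy countable case of that theorem. Our contribution is to set up the problem so
that this case suffices. The results of \cite{BLMS} on interlacing graphs are
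independent of the theorems above and are not considered here.

\section{Preliminaries}

\subsection{Coarse and bi-Lipschitz embeddings}
We write $\N=\{1,2,\dots\}$, and we denote by $(e_i)$ the unit vector basis of
$\co$ and by $\|\cdot\|$ its norm. A map $f\colon X\to Y$ between metric spaces is
a \emph{coarse embedding} if
\[
\rho\big(d(x,x')\big)\le d\big(f(x),f(x')\big)\le\omega\big(d(x,x')\big)
\qquad(x,x'\in X)
\]
for some non-decreasing $\rho,\omega\colon[0,\infty)\to[0,\infty)$ with
$\lim_{t\to\infty}\rho(t)=\infty$. It is a \emph{bi-Lipschitz embedding} if one can
take $\rho(t)=t/C$ and $\omega(t)=Ct$ for some $C\in\N$. A class of spaces embeds
\emph{equi-coarsely} if one pair $(\rho,\omega)$ works for all its members.

The two moduli can be traded for one sequence of integers. Namely, $f$ is a coarse
embedding if and only if there is $(a_k)\subset\N$ such that, for all $k\in\N$ and
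$x,x'\in X$,
\begin{equation}\label{E:control}
\text{if one of $d(x,x')$ and $d(f(x),f(x'))$ is at most $k$, the other is at most
$a_k$.}
\end{equation}
Indeed, given $\rho$ and $\omega$, choose $a_k\ge\omega(k)$ with $\rho(a_k)>k$.
Conversely, we may take $(a_k)$ strictly increasing and put
$\omega(t)=a_{\lfloor t\rfloor+1}$ and $\rho(t)=\max(\{0\}\cup\{k: a_k<t\})$. Note
that if the distances in \eqref{E:control} are altered by at most $2$, the
condition still holds with $a_{k+2}+2$ in place of $a_k$.

Aharoni's theorem \cite{Ah} provides a constant $K$ such that each separable metric
space $X$ admits a map $g\colon X\to\co$ with
$d(x,x')\le\|g(x)-g(x')\|\le K\,d(x,x')$ for all $x,x'\in X$. Composing with these
maps, we see that for Theorems \ref{T:A} and \ref{T:B} it suffices to embed $\co$
into $M$.

\subsection{Countable trees and their heights}\label{S:trees}
A \emph{tree} on a set $\Lambda$ is a nonempty set $T$ of finite sequences in
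$\Lambda$ that is closed under taking initial segments. An \emph{infinite branch}
is an infinite sequence whose finite initial segments all belong to $T$. If there
is none, then well-founded recursion defines the \emph{height}
\[
h(t)=\sup\{h(s)+1: s\in T\text{ properly extends }t\}\qquad(t\in T),
\]
where $\sup\emptyset=0$. If $\Lambda$ is countable, so is $T$. By induction, each
$h(t)$ is then a countable supremum of countable ordinals, and so $h(t)<\omega_1$.

\subsection{Schreier sets and Tsirelson spaces}
The Schreier families $\Sc_\alpha$, $\alpha<\omega_1$, consist of finite subsets of
$\N$. Each contains $\emptyset$, and the nonempty members are as follows.
\begin{itemize}
\item Those of $\Sc_0$ are the singletons.
\item Those of $\Sc_{\alpha+1}$ are the unions $E_1\cup\dots\cup E_n$ of nonempty
sets $E_j\in\Sc_\alpha$ with $n\le\min E_1$ and $\max E_j<\min E_{j+1}$ for $j<n$.
\item For a limit ordinal $\alpha$, fix any sequence $(\alpha_n)$ increasing to
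$\alpha$. Those of $\Sc_\alpha$ are the sets $G$ such that $G\in\Sc_{\alpha_n}$ for
some $n\le\min G$.
\end{itemize}
By an immediate induction, $\Sc_\alpha$ contains all singletons and all initial
segments of its members. For $\E=\Q$ or $\E=\Z$, the \emph{Schreier metric space}
\[
\Sc_\alpha(\E)=\Big\{\sum_{i\in G}t_ie_i: G\in\Sc_\alpha,\ t_i\in\E\Big\}
\]
carries the metric of $\co$.

The next lemma is a weak form of the well-known computation of the order of
$\Sc_\alpha$ (see \cite{AA}). We include the proof. Put
$\Sc_\alpha^m=\{G\in\Sc_\alpha: G\subset[m,\infty)\}$.

\begin{lem}\label{L:rank}
Let $\alpha<\omega_1$ and $m\ge2$. Let $r$ be an ordinal-valued function on
$\Sc_\alpha^m$ such that $r(G)<r(F)$ whenever $F$ is a proper initial segment of
$G$. Then $r(\emptyset)\ge\alpha$.
\end{lem}

\begin{proof}
We use induction on $\alpha$, for all $m$ at once. The case $\alpha=0$ is trivial.
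If $\alpha=\beta+1$, then $\{m\}\cup G\in\Sc_\alpha^m$ for all
$G\in\Sc_\beta^{m+1}$, because $m\ge2$. The induction hypothesis, applied to
$G\mapsto r(\{m\}\cup G)$, gives $r(\emptyset)>r(\{m\})\ge\beta$. If $\alpha$ is a
limit ordinal, then $\Sc_{\alpha_n}^{m+n}\subset\Sc_\alpha^m$, and hence
$r(\emptyset)\ge\alpha_n$, for every $n$.
\end{proof}

The following standard fact is needed only for Theorem \ref{T:C}. We refer to
\cite{AD,OSZ} for the Tsirelson space $T_\alpha=T[\Sc_\alpha,\frac12]$.

\begin{prop}\label{P:Tsirelson}
For $1\le\alpha<\omega_1$, the dual $T_\alpha^*$ is a separable reflexive
asymptotic-$\co$ space. It has a normalized $1$-unconditional basis $(u_i)$ such
that $\|\sum_{i\in G}u_i\|_{T_\alpha^*}\le2$ for all $G\in\Sc_\alpha$.
\end{prop}

\section{Metric universality via countable labellings}

For a finite set $G\subset\N$ and $i\le|G|$, let $G|i$ be the set of the $i$
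smallest elements of $G$. All three theorems rest on the following lemma, in which
the labellings are completely arbitrary.

\begin{lem}\label{L:label}
Let $\Lambda$ be a countable set, and let
$\ell_\alpha\colon\Sc_\alpha\setminus\{\emptyset\}\to\Lambda$ be a map for each
$\alpha<\omega_1$. Then there is a sequence $(\lambda_i)_{i\in\N}$ in $\Lambda$
with the following property: for every $n\in\N$ there are $\alpha<\omega_1$ and
$G\in\Sc_\alpha$ with $|G|=n$ such that
\[
\lambda_i=\ell_\alpha(G|i)\qquad(1\le i\le n).
\]
\end{lem}

\begin{proof}
For $G\in\Sc_\alpha$ put
$w_\alpha(G)=\big(\ell_\alpha(G|i)\big)_{1\le i\le|G|}$. These sequences, for all
$\alpha$ and $G$, form a tree $T$ on $\Lambda$, and we are asking for an infinite
branch of $T$. Suppose there is none, and let $h$ be the height. For each
$\alpha<\omega_1$, Lemma \ref{L:rank} applies to $r=h\circ w_\alpha$ on
$\Sc_\alpha^2$ and gives $h(\emptyset)\ge\alpha$. This is impossible, since
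$h(\emptyset)$ is countable by Section \ref{S:trees}.
\end{proof}

We now choose the one vector of $\Sc_\alpha(\E)$ at which a Schreier set will test
an embedding. Let $\E=\Q$ or $\E=\Z$. List the finitely supported $\E$-valued
vectors as a sequence $(x_n)_{n\in\N}$, with repetitions allowed, so that $x_n$ is
supported in $\{1,\dots,n\}$. Any enumeration becomes such a list after inserting
enough copies of the zero vector. For a nonempty $G=\{g_1<\dots<g_n\}$ put
\[
x_G=\sum_{k=1}^n x_n(k)\,e_{g_k}.
\]
If $G\in\Sc_\alpha$, then $x_G\in\Sc_\alpha(\E)$. The linear isometry
$e_k\mapsto e_{g_k}$, $k\le n$, sends $x_i$ to $x_{G|i}$ for every $i\le n$.
Therefore
\begin{equation}\label{E:iso}
\|x_{G|i}-x_{G|j}\|=\|x_i-x_j\|\qquad(1\le i,j\le|G|).
\end{equation}

From now on $D$ is a countable dense subset of the separable metric space $(M,d)$,
and $\Lambda=D\times\N$.

\subsection{Lipschitz universality}
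Here the integer in the label is the bi-Lipschitz constant.

\begin{proof}[Proof of Theorem \ref{T:A}]
Take $\E=\Q$. For each $\alpha$ let $f_\alpha\colon\Sc_\alpha(\Q)\to M$ be a
bi-Lipschitz embedding with constant $C_\alpha\in\N$. For nonempty
$G\in\Sc_\alpha$, choose $y\in D$ with $d(y,f_\alpha(x_G))\le1/|G|$ and put
$\ell_\alpha(G)=(y,C_\alpha)$.

Consider the sequence given by Lemma \ref{L:label}. Any two of its terms come from
a common $\alpha$ and a common $G$. So it has the form $(y_i,C)_{i\in\N}$ with a
single $C$, and \eqref{E:iso} gives
\begin{equation}\label{E:lip}
\frac1C\|x_i-x_j\|-\frac1i-\frac1j\le d(y_i,y_j)\le
C\|x_i-x_j\|+\frac1i+\frac1j\qquad(i,j\in\N).
\end{equation}
The sequence $(x_i)$ is dense in $\co$, which has no isolated points. Hence for
each $x\in\co$ we can choose $i_1<i_2<\cdots$ with $x_{i_k}\to x$. By
\eqref{E:lip}, $(y_{i_k})_k$ is a Cauchy sequence in the complete space $M$. Let
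$f(x)$ be its limit. Passing to the limit in \eqref{E:lip} along the sequences
chosen for $x$ and $x'$, we obtain
\[
\frac1C\|x-x'\|\le d\big(f(x),f(x')\big)\le C\|x-x'\|.
\]
Thus $f$ is a bi-Lipschitz embedding of $\co$ into $M$.
\end{proof}

\subsection{Coarse universality}
Here the integer attached to a set of size $k$ is the $k$-th term of a sequence as
in \eqref{E:control}.

\begin{proof}[Proof of Theorem \ref{T:B}]
Take $\E=\Z$. For each $\alpha$ let $f_\alpha\colon\Sc_\alpha(\Z)\to M$ be a coarse
embedding. Moving its values by at most $1$, we may assume that they lie in $D$.
Let $(a^\alpha_k)_k$ satisfy \eqref{E:control} for $f_\alpha$, and put
\[
\ell_\alpha(G)=\big(f_\alpha(x_G),\,a^\alpha_{|G|}\big).
\]
Let $(y_i,a_i)_{i\in\N}$ be the sequence given by Lemma \ref{L:label}. For any
$i,j,k\in\N$, the case $n=\max\{i,j,k\}$ of the lemma provides $\alpha$ and $G$
with
\[
y_i=f_\alpha(x_{G|i}),\qquad y_j=f_\alpha(x_{G|j}),\qquad a_k=a_k^\alpha.
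\]
By \eqref{E:control} and \eqref{E:iso}, if one of $\|x_i-x_j\|$ and $d(y_i,y_j)$ is
at most $k$, then the other is at most $a_k$.

For each $x\in\co$ choose $i$ with $\|x-x_i\|\le1$ and put $f(x)=y_i$. Then $f$
satisfies \eqref{E:control} with the sequence $(a_{k+2}+2)_k$, so it is a coarse
embedding of $\co$ into $M$.
\end{proof}

\begin{rem}
The ordinal $\alpha$ in Lemma \ref{L:label} may change with $n$. The sequence
$(a_k)$ agrees with some $(a_k^\alpha)_k$ on each finite interval, but it need not
control any one of the maps $f_\alpha$. This is why no equi-coarse subfamily has to
be extracted.
\end{rem}

\subsection{Universality for reflexive asymptotic-$\co$ spaces}
It remains to place the test spaces inside Tsirelson spaces, which we do as in
\cite{BLMS}.

\begin{proof}[Proof of Theorem \ref{T:C}]
Let $1\le\alpha<\omega_1$. The difference $z$ of two elements of $\Sc_\alpha(\Z)$
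is supported in a union of two members of $\Sc_\alpha$. By Proposition
\ref{P:Tsirelson},
\[
\|z\|\le\Big\|\sum_i z(i)u_i\Big\|_{T_\alpha^*}\le4\|z\|.
\]
So $x\mapsto\sum_i x(i)u_i$ is a bi-Lipschitz embedding of $\Sc_\alpha(\Z)$ into
$T_\alpha^*$, which by assumption coarsely embeds into $M$. Since
$\Sc_0(\Z)\subset\Sc_1(\Z)$, every $\Sc_\alpha(\Z)$ coarsely embeds into $M$, and
Theorem \ref{T:B} applies.
\end{proof}

\end{document}
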